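\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NTPT}{\mathrm{NTP}_2}
\newcommand{\TPT}{\mathrm{TP}_2}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\tp}{\operatorname{tp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Forking equals dividing in $\NTPT$ theories]
{A short proof that forking equals dividing in $\NTPT$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and Kaplan that, in an
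$\NTPT$ theory, a formula which forks over a model, or over any extension
base, divides over it. We show directly that any two dividing formulas divide
along a common coheir sequence. No form of the broom lemma, of strict
invariance or of Kim's lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Forking is obtained from dividing by closing under finite disjunctions. Kim
\cite{Kim} showed that in a simple theory this closure adds nothing. Answering
a question of Pillay, Chernikov and Kaplan \cite{CK} proved the same over
models in dependent theories, and more generally in $\NTPT$ theories. Their
proof has four steps.
\begin{enumerate}
\item[(i)] Each dividing formula divides along a Morley sequence of some
coheir \cite[Lemma 3.12]{CK}.
\item[(ii)] By a nested induction, the broom lemma, a forking formula has
finitely many conjugates with no common solution \cite[Lemma 3.1]{CK}.
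\item[(iii)] Applying (ii) with object and parameter variables exchanged, one
extends any type over a model to a strictly invariant type
\cite[Proposition 3.7]{CK}.
\item[(iv)] A second array construction gives Kim's lemma: strictly invariant
sequences witness every instance of dividing \cite[Lemma 3.14]{CK}.
\end{enumerate}
The simplest earlier proof known to us is Adler's \cite{Adl}. It follows the
same plan, with a lighter substitute for the broom lemma. See also
\cite[Section 4]{Che} and \cite[Chapter 5]{Sim}.

\subsection*{Main results}

We reprove both main theorems of \cite{CK}.

\begin{thm}[Chernikov--Kaplan]\label{thm:models}
In an $\NTPT$ theory, every formula that forks over a model $M$ divides
over $M$.
\end{thm}

\begin{thm}[Chernikov--Kaplan]\label{thm:bases}
In an $\NTPT$ theory, these conditions on a set $A$ are equivalent (see
Definition \ref{def:base}):
\begin{enumerate}
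\item $A$ is an extension base for non-forking;
\item non-forking satisfies left extension over $A$;
\item a formula forks over $A$ if and only if it divides over $A$.
\end{enumerate}
\end{thm}

The proof keeps the argument for step (i), which is given in full as Lemma
\ref{lem:good}. Steps (ii)--(iv) are replaced by one short recursion,
Proposition \ref{prop:both}. The only results quoted in the proof are textbook
facts that hold in every theory.

\subsection*{The idea of the proof}

Steps (ii)--(iv) produce a sequence that witnesses all dividing at once. For
the theorem it is enough to handle two dividing formulas, $\varphi(x,a)$ and
$\psi(x,a)$.

Fix a single coheir of the type of a very saturated model $N\supseteq M$. It
assigns a coheir to every tuple of $N$. Call the tuple $\varphi$-good if
$\varphi$ is inconsistent along the Morley sequence of its coheir. The
argument for (i) shows that \emph{every} long sequence in $N$ along which
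$\varphi$ divides has a $\varphi$-good term, and likewise for $\psi$. So we
only have to build a long sequence along which $\varphi$ divides out of
$\psi$-good tuples. We build it as a Morley sequence, but \emph{backwards}.
This leaves so much freedom that each new term can be picked at will from a
copy of a sequence along which $\psi$ divides, and we pick a $\psi$-good one.

\subsection*{Applications}

The argument uses $\NTPT$ only for the two formulas at hand. It therefore
gives a local form of the theorem, valid in any theory (Corollary
\ref{cor:local}).

\section{Preliminaries}

\subsection*{Notation}

We work in a monster model $\Mon$ of a complete theory $T$. Sets, models and
tuples are small, and tuples may be infinite. Global types are complete types
over $\Mon$. We say that $\varphi(x,y)$ is \emph{$k$-inconsistent along} a
sequence $\langle b_j\mid j\in J\rangle$ if
$\{\varphi(x,b_j)\mid j\in J_0\}$ is inconsistent for every $J_0\subseteq J$
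of size $k$. Here $k$ is always finite.

\subsection*{Dividing and forking}

A formula $\varphi(x,b)$ \emph{divides} over $A$ if, for some $k$, $\varphi$
is $k$-inconsistent along an infinite sequence of realizations of $\tp(b/A)$.
It \emph{forks} over $A$ if it implies a finite disjunction of formulas
dividing over $A$. A partial type divides, or forks, if a finite conjunction
of its formulas does. We write $a\ind^f_A b$ if $\tp(a/Ab)$ does not fork
over $A$.

Dummy parameters do not affect dividing, so finitely many formulas can always
be written with the same parameter tuple. In particular, a formula that
implies a dividing formula divides. The following can be found in
\cite[Section 7.1]{TZ}; part (c) goes back to \cite[1.4]{She}.

\begin{fact}\label{fact:div}\leavevmode
\begin{enumerate}
\item[(a)] If $\varphi(x,b)$ divides over $A$ and $\lambda$ is infinite, then
for some $k$, $\varphi$ is $k$-inconsistent along an $A$-indiscernible
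sequence of length $\lambda$ starting with $b$.
\item[(b)] A partial type over $B\supseteq A$ that does not fork over $A$ has
a completion over $B$ that does not fork over $A$.
\item[(c)] If $\tp(a/Ab)$ does not divide over $A$ and $I$ is an infinite
$A$-indiscernible sequence starting with $b$, then some $I'\equiv_{Ab}I$ is
indiscernible over $Aa$.
\end{enumerate}
\end{fact}

\begin{defn}\label{def:base}
A set $A$ is an \emph{extension base} for non-forking if $c\ind^f_A A$ for
every $c$. Non-forking satisfies \emph{left extension} over $A$ if, whenever
$a\ind^f_A b$ and $c$ is a tuple, some $c'\equiv_{Aa}c$ satisfies
$ac'\ind^f_A b$.
\end{defn}

\subsection*{Coheirs and Morley sequences}

Let $M$ be a model. By a \emph{coheir} over $M$ we mean a global type that is
finitely satisfiable in $M$. Coheirs are invariant under automorphisms fixing
$M$ pointwise. Every type over $M$, in any number of variables, extends to a
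coheir. A coheir $q(y)$ is determined by the family
$\{\theta(M)\mid\theta\in q\}$, so for finite $y$ there are at most
$2^{2^{|M|+|T|}}$ of them.

Let $q$ be a coheir over $M$, let $B\supseteq M$, and let $J$ be any linear
order. A sequence $\langle b_j\mid j\in J\rangle$ is a \emph{Morley sequence
of $q$ over $B$} if $b_j\models q|_{Bb_{<j}}$ for all $j$. This holds if and
only if it holds for all finite subsequences.

\begin{fact}\label{fact:morley}
Morley sequences of $q$ over $B$ indexed by $J$ exist, and any two have the
same type over $B$.
\end{fact}

For finite $J$ this follows from invariance by induction on $|J|$, and the
general case follows by compactness.

\begin{defn}
A coheir $q(y)$ over $M$ is a \emph{witness for} $\varphi(x,y)$ if
$\{\varphi(x,b_i)\mid i<\omega\}$ is inconsistent for some Morley sequence
$\langle b_i\mid i<\omega\rangle$ of $q$ over $M$.
\end{defn}

\begin{rem}\label{rem:k}
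In that case $\{\varphi(x,b_i)\mid i<k\}$ is inconsistent for some $k$. By
Fact \ref{fact:morley} for sequences of length $k$, the formula $\varphi$ is
then $k$-inconsistent along every Morley sequence of $q$ over $M$, whatever
its index order.
\end{rem}

\subsection*{$\NTPT$ theories}

A formula $\varphi(x,y)$ has $\TPT$ if there are $k$ and an array
$\langle b_{i,j}\mid i,j<\omega\rangle$ such that $\varphi$ is
$k$-inconsistent along each row $\langle b_{i,j}\mid j<\omega\rangle$, while
$\{\varphi(x,b_{i,\eta(i)})\mid i<\omega\}$ is consistent for each
$\eta:\omega\to\omega$. Otherwise $\varphi$ is $\NTPT$. The theory is $\NTPT$
if all formulas are.

\section{Main results}

\subsection{A common witness for two formulas}

Fix a model $M$ and let $\lambda=\bigl(2^{2^{|M|+|T|}}\bigr)^+$. Fix also a
$\lambda^+$-saturated model $N\supseteq M$ and a coheir $Q$ over $M$ extending
$\tp(N/M)$, with one variable for each element of $N$.

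For a finite tuple $b$ from $N$, let $Q_b$ be the restriction of $Q$ to the
variables corresponding to $b$, renamed as $y$. It is a coheir extending
$\tp(b/M)$. Call $b$ \emph{$\varphi$-good} if $Q_b$ is a witness for
$\varphi(x,y)$.

\begin{lem}\label{lem:good}
Suppose that $\varphi(x,y)$ is $\NTPT$ and is $k$-inconsistent along a
sequence $\langle b_\alpha\mid\alpha<\lambda\rangle$ in $N$. Then some
$b_\alpha$ is $\varphi$-good.
\end{lem}

\begin{proof}
There are fewer than $\lambda$ coheirs in the variables $y$. Hence there are
distinct indices $\alpha_j$, $j<\omega$, for which all $Q_{b_{\alpha_j}}$ are
the same coheir $q$. Let $\langle N_i\mid i<\omega\rangle$ be a Morley
sequence of $Q$ over $M$, and let $b_{i,j}$ be the copy of $b_{\alpha_j}$ in
$N_i$.

Since $N_i\equiv_M N$, the formula $\varphi$ is $k$-inconsistent along each
row of this array. By $\NTPT$, there is $\eta$ such that
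$\{\varphi(x,b_{i,\eta(i)})\mid i<\omega\}$ is inconsistent. But
$b_{i,\eta(i)}\models q|_{MN_{<i}}$, so
$\langle b_{i,\eta(i)}\mid i<\omega\rangle$ is a Morley sequence of $q$ over
$M$. Thus $q$ is a witness for $\varphi$.
\end{proof}

\begin{prop}\label{prop:both}
Suppose that $\varphi(x,y)$ and $\psi(x,y)$ are $\NTPT$, and that
$\varphi(x,a)$ and $\psi(x,a)$ divide over $M$. Then some $b\equiv_M a$ in $N$
is both $\varphi$-good and $\psi$-good.
\end{prop}

\begin{proof}
Let $p=\tp(a/M)$. By Fact \ref{fact:div}(a) and saturation, there are $k$ and
sequences $I_\varphi$, $I_\psi$ in $N$, each consisting of $\lambda$
realizations of $p$, along which $\varphi$ and $\psi$ respectively are
$k$-inconsistent. Lemma \ref{lem:good} applied to $I_\varphi$ gives a witness
$q\supseteq p$ for $\varphi$.

We choose $\psi$-good tuples $b_\alpha$ in $N$, for $\alpha<\lambda$, so that
each initial segment $b_{<\alpha}=\langle b_\beta\mid\beta<\alpha\rangle$ is a
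\emph{reverse} Morley sequence of $q$ over $M$. This means that it is a Morley
sequence for the reversed order on $\alpha$:
\[
b_\beta\models q|_{M\cup\{b_\gamma\mid\beta<\gamma<\alpha\}}
\qquad\text{for all }\beta<\alpha. \tag{$*_\alpha$}
\]
The condition depends only on finite subsequences, so it is preserved at
limit ordinals, including $\lambda$.

Suppose that $\alpha<\lambda$ and that $b_{<\alpha}$ satisfies $(*_\alpha)$.
By Fact \ref{fact:morley}, there is a reverse Morley sequence $c_{<\alpha}$ of
$q$ over $MI_\psi$, and $c_{<\alpha}\equiv_M b_{<\alpha}$. By saturation,
there is $I$ in $N$ with
\[
b_{<\alpha}\,I\equiv_M c_{<\alpha}\,I_\psi .
\]
Then $\psi$ is $k$-inconsistent along $I$, so by Lemma \ref{lem:good} we can
take $b_\alpha$ to be a $\psi$-good term of $I$. By invariance of $q$, the
sequence $b_{<\alpha}$ is reverse Morley over $MI$, and in particular over
$Mb_\alpha$. Also $b_\alpha\models p=q|_M$. Together these give
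$(*_{\alpha+1})$, and the recursion continues.

By $(*_\lambda)$ and Remark \ref{rem:k}, $\varphi$ is $k'$-inconsistent along
$\langle b_\alpha\mid\alpha<\lambda\rangle$ for some $k'$. By Lemma
\ref{lem:good}, some $b_\alpha$ is $\varphi$-good. It is $\psi$-good and
realizes $p$ by construction.
\end{proof}

\subsection{Forking and dividing over models}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Suppose that $\varphi(x,a)$ and $\psi(x,a)$ divide over $M$, and take $b$ as
in Proposition \ref{prop:both}. An infinite Morley sequence of $Q_b$ over $M$
consists of realizations of $\tp(a/M)$, and for some $k$ both $\varphi$ and
$\psi$ are $k$-inconsistent along it. Then $\varphi\vee\psi$ is
$2k$-inconsistent along it, so $\varphi(x,a)\vee\psi(x,a)$ divides over $M$.

By induction, every finite disjunction of formulas dividing over $M$ divides
over $M$. So does every formula that implies such a disjunction.
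\end{proof}

\subsection{Extension bases}

The passage from models to other sets is routine. We follow
\cite[3.20, 3.27, 3.28]{CK} and include the details.

\begin{proof}[Proof of Theorem \ref{thm:bases}]
(1) implies (3). Dividing always implies forking. Conversely, suppose that
$\theta(x,b)\vdash\bigvee_{i<n}\varphi_i(x,b)$, where each $\varphi_i(x,b)$
divides over $A$. Apply (1) and Fact \ref{fact:div}(b) to the type over $A$ of
some model containing $A$. This gives a model $M\supseteq A$ with
$M\ind^f_A b$. By Fact \ref{fact:div}(a) and (c), each $\varphi_i$ is
$k_i$-inconsistent, for some $k_i$, along an infinite $M$-indiscernible
sequence starting with $b$. So each $\varphi_i(x,b)$ divides over $M$. By
Theorem \ref{thm:models}, $\theta(x,b)$ divides over $M$, and hence over $A$.

(3) implies (2). Suppose that $a\ind^f_A b$ and let $c$ be a tuple. Put
\[
\pi(x,z,b)=\tp(a/Ab)\cup\tp(ac/A),
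\]
where $x$ corresponds to $a$ and $z$ to $c$. We claim that $\pi$ does not fork
over $A$. Otherwise it divides over $A$ by (3), so
$\bigcup_{i<\omega}\pi(x,z,b_i)$ is inconsistent for some $A$-indiscernible
sequence $\langle b_i\mid i<\omega\rangle$ with $b_0=b$. By Fact
\ref{fact:div}(c), we may take this sequence to be indiscernible over $Aa$.
But then $ac$ realizes every $\pi(x,z,b_i)$, a contradiction.

By Fact \ref{fact:div}(b), $\pi$ has a realization $a^*c^*$ with
$a^*c^*\ind^f_A b$. Take an automorphism over $Ab$ sending $a^*$ to $a$, and
let $c'$ be the image of $c^*$. Then $c'\equiv_{Aa}c$ and $ac'\ind^f_A b$.

(2) implies (1). Let $a$ enumerate $A$. A formula dividing over $A$ has no
solution in $A$, so $a\ind^f_A A$. Given $c$, left extension provides
$c'\equiv_A c$ with $ac'\ind^f_A A$. In particular $\tp(c/A)=\tp(c'/A)$ does
not fork over $A$.
\end{proof}

\subsection{A local version}

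\begin{cor}\label{cor:local}
Let $T$ be any theory and let $A$ be an extension base for non-forking, for
instance a model. Suppose that $\varphi_i(x,y_i)$ is $\NTPT$ and
$\varphi_i(x,a_i)$ divides over $A$ for each $i<n$. Then
$\bigvee_{i<n}\varphi_i(x,a_i)$ divides over $A$.
\end{cor}

\begin{proof}
The proofs of Theorem \ref{thm:models} and of ``(1) implies (3)'' use $\NTPT$
only for disjunctions of the $\varphi_i$, with dummy variables added. So it is
enough to recall why $\NTPT$ formulas are closed under disjunction.

Suppose that $\varphi\vee\psi$ has $\TPT$. By Ramsey's theorem and
compactness, this is shown by an array $\langle b_{i,j}\rangle$ in which each
row is indiscernible over the others. Let $c$ satisfy
$(\varphi\vee\psi)(x,b_{i,0})$ for all $i$. One disjunct, say $\varphi$, holds
of $(c,b_{i,0})$ for infinitely many $i$. Keep only those rows. Every path
through them has the same type as their first column, and $\varphi$ is
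$k$-inconsistent along each of them because $\varphi\vee\psi$ is. So $\varphi$
has $\TPT$.
\end{proof}

\section{Optimality of results}

The examples in \cite[Section 5]{CK} show that forking can differ from
dividing over a model when the theory has $\TPT$, and over a set containing a
model when the theory is dependent.

The first of these examples also rules out a tempting shortcut. Suppose that
$p=\tp(a/M)$ had a coheir $q$ such that, for each $B\supseteq M$, every finite
sequence of realizations of $p$ has an $M$-conjugate consisting of
realizations of $q|_B$. An array as in Lemma \ref{lem:good} would then make
$q$ a witness for $\varphi$ and $\psi$ at once, and the recursion would be
unnecessary.

Such coheirs do not exist in all theories. In \cite[Section 5.1]{CK} there are
a model $M$, a relation $E$ and elements $t,s$ such that $E(z,s)$ has no
solution in $M$ and $\neg E(t,x)$ forks over $M$. Write
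$\neg E(t,x)\vdash\bigvee_{i<n}\varphi_i(x,a)$, where each disjunct divides
over $M$ and $t$ is the first coordinate of $a$. Any coheir
$q(y)\supseteq\tp(a/M)$ contains $\neg E(y_0,s)$, and hence contains
$\varphi_i(s,y)$ for some $i$. A finite sequence of realizations of $\tp(a/M)$
along which $\varphi_i$ is inconsistent therefore has no $M$-conjugate
consisting of realizations of $q|_{Ms}$. The existence of such coheirs in all
theories is asserted in the recent preprint \cite[Proposition 3.2]{BKR}. That
statement appears to conflict with this example, and we make no use of it.

\section{Further remarks}

The pigeonhole and array argument in Lemma \ref{lem:good} is that of
\cite[Lemma 3.12]{CK}. Chernikov and Kaplan attribute it to Onshuus and
Usvyatsov, and credit Adler and Pillay with seeing that it needs only $\NTPT$.
What is added here is the use of one coheir $Q$ for all sequences in $N$, so
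that different applications of the argument can be compared, and the recursion
in Proposition \ref{prop:both}.

The method of \cite{CK} has been adapted to Kim-dividing by Mutchnik
\cite{Mut}, Kim and Lee \cite{KL}, and Kruckman and Ramsey \cite{KR}, and
Hanson \cite{Han} obtains related results from his reliably invariant types.
These papers construct special invariant types intended for a version of Kim's
lemma. Reverse Morley sequences are a familiar device in this area; for
example, they form the branches of the trees built in \cite[Section 1]{Han}. A
footnote in \cite[Section 3]{Mut} reports another route to the broom lemma,
due to Kruckman and based on unpublished work of Hanson, which we have not
seen.

The earlier proofs also yield the existence of strictly invariant extensions
and Kim's lemma for them, which are of independent interest and are not
reproved here. The broom lemma is no longer needed for these either. Its role
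in \cite{CK} is to supply the hypothesis of \cite[Proposition 3.7]{CK}, namely
the conclusion of step (ii), and that conclusion is immediate from Theorem
\ref{thm:models}.

\begin{thebibliography}{BKR}

\bibitem[Adl]{Adl}
H.~Adler, \emph{Kim's lemma for $\NTPT$ theories: a simpler proof of a result
by Chernikov and Kaplan}, Rend. Semin. Mat. Univ. Politec. Torino \textbf{72}
(2014). See also \emph{Proof of the Kim--Chernikov--Kaplan Lemma}, slides,
Banff, January 2012.

\bibitem[BKR]{BKR}
G.~J. Boxall, C.~Kestner and T.~Rakotonarivo, \emph{Local definable
$(p,q)$-theorem and a refinement}, arXiv:2610.21738.

\bibitem[Che]{Che}
A.~Chernikov, \emph{Theories without the tree property of the second kind},
Ann. Pure Appl. Logic \textbf{165} (2014), 695--723.

\bibitem[CK]{CK}
A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in $\NTPT$ theories},
J. Symbolic Logic \textbf{77} (2012), 1--20; arXiv:0906.2806.

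\bibitem[Han]{Han}
J.~E. Hanson, \emph{Bi-invariant types, reliably invariant types, and the comb
tree property}, arXiv:2306.08239.

\bibitem[Kim]{Kim}
B.~Kim, \emph{Forking in simple unstable theories}, J. London Math. Soc. (2)
\textbf{57} (1998), 257--267.

\bibitem[KL]{KL}
J.~Kim and H.~Lee, \emph{Some remarks on Kim-dividing in NATP theories},
arXiv:2211.04213.

\bibitem[KR]{KR}
A.~Kruckman and N.~Ramsey, \emph{A new Kim's lemma}, Model Theory \textbf{3}
(2024), 825--860.

\bibitem[Mut]{Mut}
S.~Mutchnik, \emph{On $\mathrm{NSOP}_2$ theories}, J. Eur. Math. Soc.
\textbf{28} (2026), 3475--3498; arXiv:2206.08512.

\bibitem[She]{She}
S.~Shelah, \emph{Simple unstable theories}, Ann. Math. Logic \textbf{19}
(1980), 177--203.

\bibitem[Sim]{Sim}
P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge
University Press, 2015; arXiv:1208.3944.

\bibitem[TZ]{TZ}
K.~Tent and M.~Ziegler, \emph{A Course in Model Theory}, Lecture Notes in
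Logic 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
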